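# Cycle spaces of flag domains: connectedness, boundedness and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huckleberry and Wolf proved that the linear cycle space of a flag domain $D$ is cut out by Schubert incidence divisors and is Stein. It was later identified with the Akhiezer–Gindikin crown and shown to be Kobayashi hyperbolic. We prove that it contains every translate of the base cycle that lies in $D$, so that no connected component has to be chosen. We also prove that it is biholomorphic to a bounded, hyperconvex, Carathéodory complete domain in Euclidean space. Analogous analytic properties hold for the full Barlet space in every degree. Finally, every flag domain, measurable or not, is $q$-complete, where $q$ is the dimension of its base cycle.

## 1. Introduction

Let $G$ be a simply connected complex semisimple group and $G_0=G^\tau$ a real form. As usual, we assume that $\mathfrak g_0$ is simple. Let $K_0\subset G_0$ be a maximal compact subgroup, with complexification $K$. Let $D\neq Z$ be an open $G_0$-orbit in a flag manifold $Z=G/Q$ of dimension $n$. It contains exactly one closed $K$-orbit, the *base cycle* $C_0$ [W1]. Put $q=\dim C_0$.

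The *linear cycle space* $\Omega_W(D)$ is the connected component of $C_0$ in $\{gC_0: g\in G,\ gC_0\subset D\}$.

Embed $Z\subset\mathbb P(V)$ as the highest weight orbit of an irreducible $G$-module. Let $\mathcal C_\delta(Z)$ be the reduced Chow variety of effective $q$-cycles of degree $\delta$, and $\mathcal C_\delta(D)$ the open subset of cycles supported in $D$. The disjoint union of the $\mathcal C_\delta(D)$ is the Barlet space of compact $q$-cycles in $D$.

### Previously known results

* Huckleberry and Wolf [HW1] proved that $\Omega_W(D)$ is a component of the complement of the Schubert incidence divisors, and hence Stein.
* By Fels–Huckleberry [FH], together with [WZ, HW1] in the Hermitian case, $\Omega_W(D)$ is either the crown $\Xi$ or the bounded symmetric domain $G_0/K_0$. It is Kobayashi hyperbolic. Matsuki [M2] extended the identification to all $G_0$-orbits. These theorems concern only the component through the base cycle.
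* The crown is taut (Vitali [V]). In certain cases it is a bounded symmetric domain (Burns–Halverscheid–Hind [BHH]).
* The cycles in $D$ that belong to the irreducible component of the Chow variety through $C_0$ form a Kobayashi hyperbolic space (Huckleberry [H2]).
* If $D$ is *measurable*, that is, has an invariant volume form, then it is $q$-complete (Schmid–Wolf [SW]). Its Barlet space is then Stein [Ba]. For general $D$, $q$-completeness was asserted in [W2]. Huckleberry and Wolf [HW2] returned to that argument, but obtained only a continuous exhaustion. Their cohomological applications are conditional on an extension of Andreotti–Grauert theory. The survey [Ak] states the theorem for measurable $D$.

### New results

A Stein space is *hyperconvex* if it has a continuous plurisubharmonic function $u<0$ with $\{u\le -c\}$ compact for all $c>0$. A connected complex space is *$c$-finitely compact* if its Carathéodory pseudodistance is a distance with compact closed balls. This implies complete Kobayashi hyperbolicity, and hence tautness.

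**Theorem A.**

1. *Every translate $gC_0$ contained in $D$ belongs to $\Omega_W(D)$. So does every cycle in $D$ that is a limit of translates of $C_0$.*
2. *$\Omega_W(D)$ is biholomorphic to a bounded domain in $\mathbb C^{\dim\Omega_W(D)}$.*
3. *$\Omega_W(D)$ is hyperconvex and $c$-finitely compact. Its Bergman metric is complete, and it carries a complete Kähler–Einstein metric.*

**Theorem B.** *For every $\delta$, the space $\mathcal C_\delta(D)$ is a union of connected components of the complement in $\mathcal C_\delta(Z)$ of a compact family of Schubert incidence loci, each of which is a hyperplane section. It is Stein and hyperconvex, and it is biholomorphic to a bounded locally closed analytic subset of a Euclidean space. Each of its connected components is $c$-finitely compact.*

**Theorem C.** *Every flag domain $D$ has a $K_0$-invariant real-analytic exhaustion function whose Levi form has at least $n-q$ positive eigenvalues everywhere. Hence $H^j(D,\mathcal F)=0$ for all $j>q$ and all coherent sheaves $\mathcal F$.*

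For $SL_m(\mathbb R)$ acting on $\mathbb P^{m-1}$ with $m\ge3$, Theorem A(1) is essentially the Finsler–Calabi theorem [Ca]: two real quadratic forms with no common nontrivial zero have a definite linear combination. The number $n-q$ in Theorem C is optimal because $D$ contains $C_0$. We do not address the question from [H2] of whether the full cycle space is smooth.

### Notation and quoted facts

Let $\theta$ be the holomorphic extension of the Cartan involution, and write $\mathfrak g_0=\mathfrak k_0\oplus\mathfrak s_0$. The conjugation $\sigma=\tau\theta$ defines a compact real form $G_u$. The Killing form is $\langle\,,\rangle$.

Fix an Iwasawa decomposition $G_0=K_0A_0N_0$, with restricted root system $\Sigma$ and complexified groups $A,N$. Let $\mathfrak m$ be the centralizer of $\mathfrak a$ in $\mathfrak k$. Fix a Borel subgroup $B\supset AN$. Put $X=G/K$, $x_0=1K$, and
$$\omega=\{J\in\mathfrak a_0:|\alpha(J)|<\pi/2\ \ \forall\alpha\in\Sigma\},\qquad \Xi=G_0\exp(i\omega)x_0 .$$
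Let $Y\subset Z$ be the union of the $B$-orbits of codimension greater than $q$. It is closed and nonempty, and $G_0Y=K_0Y$.

Besides standard structure theory, we use the following results.

* **(F1)** $Y\cap D=\emptyset$ and $\partial D\subset K_0Y$ [HW1, Corollary 3.4 and its proof].
* **(F2)** $\Xi$ is a contractible domain in $X$, and $\Xi\subset NAx_0$ for every choice of positive restricted roots [AG, H1, M1].
* **(F3)** $\Omega_W(D)$ is biholomorphic to $\Xi$ or to a bounded symmetric domain [FH, HW1, WZ].
* **(F4)** $\Omega_W(D)$ is a closed complex submanifold of the Barlet space of $D$ [HH].

## 2. The full cycle space: proof of Theorem B

### 2.1. Incidence loci are hyperplane sections

The first lemma uses a standard device from the theory of Hodge algebras: summing Plücker coordinates of equal rank.

**Lemma 2.1.** *There are $s_0,\dots,s_q\in V^*$ with $Y=Z\cap\{s_0=\dots=s_q=0\}$.*

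*Proof.* Fix a maximal torus $T\subset B$. Each $B$-orbit $O\subset Z$ contains one $T$-fixed point $[v_O]$, and $v_O$ is an extremal weight vector. Let $p_O\in V^*$ be the coefficient of $v_O$ in the weight decomposition. It has no zero on $O$.

If $p_{O'}$ is nonzero at $z\in O$, then $[v_{O'}]\in\overline{Tz}$, because the weight of $v_{O'}$ is a vertex of the weight polytope. Hence $O'\subset\overline O$.

Put $s_j=\sum_{\operatorname{codim}O=j}p_O$. On an orbit $O$ of codimension $j\le q$ we have $s_j=p_O\ne0$. On an orbit of larger codimension, all of $s_0,\dots,s_q$ vanish. ∎

The Chow form $R_C$ of a cycle $C$ is a polynomial in $q+1$ linear forms. It vanishes exactly when they have a common zero on $|C|$. The map $C\mapsto[R_C]$ embeds $\mathcal C_\delta(Z)$ in a projective space $\mathbb P(\mathcal P)$. For $g\in G$, define a linear form on $\mathcal P$ by
$$\ell_g(R)=R(gs_0,\dots,gs_q).$$
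Then $\ell_g(R_C)=0$ if and only if $|C|$ meets $gY$. Put
$$\mathcal C'=\{C\in\mathcal C_\delta(Z):\ell_k(R_C)\ne0\text{ for all }k\in K_0\}.$$

**Lemma 2.2.**

(a) *The forms $\ell_k$, $k\in K_0$, have no common zero on $\mathcal C_\delta(Z)$.*

(b) *$\mathcal C_\delta(D)$ is an open and closed subset of $\mathcal C'$.*

*Proof.* (a) Since $\dim Y+q<n$, a general translate $gY$ misses $|C|$. We may take $g\in G_0$, because $G_0$ is Zariski dense. Then $gY=kY$ for some $k\in K_0$.

(b) By (F1), the open set $\mathcal C_\delta(D)$ lies in $\mathcal C'$. A limit of cycles in $D$ is supported in $\overline D$. If it belongs to $\mathcal C'$, it misses $\partial D$, again by (F1). ∎

This proves the first assertion of Theorem B.

### 2.2. A uniform bound on arguments

Choose homomorphisms $\gamma_j:\mathbb R/2\pi\mathbb Z\to K_0$ such that
$$k(t)=\gamma_1(t_1)\cdots\gamma_m(t_m)$$
maps the cube $I=[0,2\pi]^m$ onto $K_0$. This is possible because a product of circles whose Lie algebras span $\mathfrak k_0$ contains a neighbourhood of $1$, and a finite power of that neighbourhood is $K_0$.

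For $C\in\mathcal C_\delta(D)$, let $t\mapsto\Lambda_t(C)$ be the continuous logarithm of $\ell_{k(t)}(R_C)/\ell_1(R_C)$ on $I$ with $\Lambda_0=0$. It is continuous in $(t,C)$ and holomorphic in $C$.

**Lemma 2.3.** *$\operatorname{Im}\Lambda_t(C)$ is bounded on $I\times\mathcal C_\delta(D)$.*

*Proof.* In each variable $t_j$, the function $\ell_{k(t)}(R_C)$ is a trigonometric polynomial without real zeros. Its degree is at most some $d$ independent of $C$. It therefore has the form
$$c\,e^{-idt_j}\prod_\mu(e^{it_j}-a_\mu),$$
with at most $2d$ factors and all $|a_\mu|\ne1$.

On a subinterval of $[0,2\pi]$, the argument of each factor changes by at most $2\pi$. Indeed, that argument is monotone if $|a_\mu|<1$, and the factor stays in a half-plane if $|a_\mu|>1$. Moving one coordinate at a time gives $|\operatorname{Im}\Lambda_t|\le6\pi dm$. ∎

Fix $\varepsilon>0$ with $\varepsilon|\operatorname{Im}\Lambda_t|\le\pi/8$. The holomorphic functions
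$$F_{s,t}=\exp\varepsilon(\Lambda_s-\Lambda_t)$$
take values in the sector $|\arg w|\le\pi/4$. Put
$$h(C)=\max_{s,t\in I}\log|F_{s,t}(C)|=\varepsilon\log\frac{\max_k|\ell_k(R_C)|}{\min_k|\ell_k(R_C)|}.$$
For each $c$, the inequalities $|\ell_k|\le c|\ell_{k'}|$, for all $k,k'\in K_0$, define a compact subset of $\mathcal C_\delta(Z)$. It lies in $\mathcal C'$ by Lemma 2.2(a). By Lemma 2.2(b), the continuous function $h$ therefore has compact sublevel sets in $\mathcal C_\delta(D)$.

### 2.3. Consequences

**Bounded embedding.** Choose $t^1=0,t^2,\dots,t^r\in I$ such that the forms $\ell_{k(t^j)}$ have no common zero on $\mathcal C_\delta(Z)$. Put $W=\sum_j\exp(\varepsilon\Lambda_{t^j})$. Then
$$|W|\ge\operatorname{Re}W\ge\cos(\pi/8)\max_j|\ell_{k(t^j)}/\ell_1|^\varepsilon\ge\cos(\pi/8).$$
The affine embedding $a(C)=R_C/\ell_1(R_C)$ satisfies
$$\|a\|\le\text{const}\cdot\max_j|\ell_{k(t^j)}/\ell_1|.$$
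For an integer $M\ge1/\varepsilon$, the map $(W^{-1},W^{-M}a)$ is thus bounded. It is a locally closed embedding, since it is the graph embedding $(W^{-1},a)$ followed by the automorphism $(w,a)\mapsto(w,w^Ma)$ of $\mathbb C^*\times\mathcal P$.

**Steinness.** Holomorphic functions separate points. The holomorphic hull of a compact set $\mathcal K$ lies in the compact set $\{h\le\max_{\mathcal K}h\}$.

**Hyperconvexity.** The function $u=\max_{s,t}(-\operatorname{Re}F_{s,t})$ is continuous and plurisubharmonic, and
$$-e^{-h}\le u\le-e^{-h}/\sqrt2 .$$

**Finite compactness.** Give the right half-plane the Poincaré metric $|dw|/\operatorname{Re}w$. The distance between $w$ and $w'$ is at least $\bigl|\log|w/w'|\bigr|$. Applying this to the $F_{s,t}$ shows that the Carathéodory pseudodistance on each component satisfies
$$c(C,C')\ge|h(C)-h(C')|.$$
Its closed balls are therefore compact. It is a distance by the bounded embedding. This proves Theorem B. ∎

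## 3. Bounded coordinates on the crown

**Theorem 3.1.** *The crown $\Xi$ is biholomorphic to a domain in the polydisc of dimension $\dim\Xi$.*

The orbit $NAx_0$ is isomorphic to $N\times A/(A\cap K)$, and $A\cap K$ consists of elements of order at most $2$. By (F2), there are unique holomorphic maps $\mathbf n:\Xi\to N$ and $H:\Xi\to\mathfrak a$ with
$$x=\mathbf n(x)\exp(H(x))x_0,\qquad H(x_0)=0.$$

Let $\beta$ be a simple restricted root. Write $N=U\rtimes N_\beta$, where $N_\beta=\exp(\mathfrak g_\beta+\mathfrak g_{2\beta})$ and $U$ corresponds to the other positive roots. Define holomorphic maps $y,w:\Xi\to\mathbb C$, $v:\Xi\to\mathfrak g_\beta$ and $z:\Xi\to\mathfrak g_{2\beta}$ by
$$y=e^{\beta(H)},\qquad \mathbf n\in U\exp(v+z),\qquad w=y^2+v\cdot v .$$
The dot denotes the complex bilinear extension of a Euclidean product on each real root space, normalized as follows.

Let $H'$ be the analogue of $H$ for the adjacent positive system, whose unipotent group is $U\rtimes N_{-\beta}$. The rank-one Iwasawa formula [He, Ch. IX, Theorem 3.8] says that, for suitable Euclidean products and real $v,z$,
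$$e^{2\beta(H'(\exp(v+z)x_0))}=(1+v\cdot v)^2+z\cdot z .$$
For $a\in A_0$ with $a^\beta=y$, we have $\exp(v+z)a=a\exp(v/y+z/y^2)$. Hence
$$e^{2\beta(H+H')}=w^2+z\cdot z \tag{1}$$
on $G_0x_0$. This submanifold is maximal totally real, so (1) holds on $\Xi$. In particular, its right side has no zero.

**Lemma 3.2.** *On $\Xi$ we have $\operatorname{Re}y>|\operatorname{Im}v|$. If $\mathfrak g_{2\beta}\ne0$, we also have $\operatorname{Re}w>|\operatorname{Im}z|$.*

*Proof.* Both inequalities hold at $x_0$ and $\Xi$ is connected, so it suffices to exclude equality.

The group $N_\beta\cap G_0$ preserves $\Xi$ and $H$, and acts on $\exp(v+z)$ by left multiplication. Using it, we can change $\operatorname{Re}v$ arbitrarily while fixing $y$ and $\operatorname{Im}v$. We can also change $\operatorname{Re}z$ arbitrarily while fixing $y$, $v$ and $\operatorname{Im}z$.

Suppose that $\mathfrak g_{2\beta}=0$ and $\operatorname{Re}y=|\operatorname{Im}v|$ at some point. Write $\operatorname{Im}v=(\operatorname{Re}y)e$ with $e$ a real unit vector, and arrange that $v=iye$. Then $w=0$, contradicting (1).

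Suppose that $\mathfrak g_{2\beta}\ne0$. If $\operatorname{Re}w=|\operatorname{Im}z|$, we can likewise arrange that $z=iwe$, contradicting (1). Thus $\operatorname{Re}w>|\operatorname{Im}z|\ge0$ everywhere. Arranging $\operatorname{Re}v=0$ now gives
$$|\operatorname{Im}v|^2<\operatorname{Re}(y^2)\le(\operatorname{Re}y)^2,$$
which excludes $\operatorname{Re}y=|\operatorname{Im}v|$. ∎

In orthonormal coordinates $v_a,z_b$, the $\dim N_\beta$ functions
$$y+iv_a,\qquad w+iz_b \tag{2}$$
therefore have positive real part. Together with $y$, they determine $v$ and $z$.

*Proof of Theorem 3.1.* A reduced expression of the longest Weyl group element gives positive systems
$$\Sigma^{(0)},\dots,\Sigma^{(l)}=-\Sigma^{(0)},\qquad\Sigma^{(j)}=s_{\beta_j}\Sigma^{(j-1)}.$$
Here $\beta_j$ is simple in $\Sigma^{(j-1)}$, and $\beta_1,\dots,\beta_l$ are the indivisible roots in $\Sigma^{(0)}$. Let $N^{(j)},\mathbf n^{(j)},H^{(j)}$ be the corresponding groups and maps. Let $y_j,v_j,z_j$ be attached to the pair $(\Sigma^{(j-1)},\beta_j)$.

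Let $\Phi$ be the map whose components are the functions $e^{\alpha(H^{(0)})}$, for $\alpha$ simple in $\Sigma^{(0)}$, and the functions (2), for $j=1,\dots,l$. There are $\dim A+\dim N=\dim\Xi$ components, all with positive real part. After Cayley transforms, it suffices to show that $\Phi$ is injective.

Let $\Phi(x)=\Phi(x')$. By Lemma 3.2 and connectedness, $|\operatorname{Im}\alpha(H^{(0)})|<\pi/2$ for simple $\alpha$. Hence $H^{(0)}(x)=H^{(0)}(x')$, and $x'=gx$ for some $g\in N^{(0)}$.

Assume inductively that $g\in N^{(j-1)}$. Uniqueness of the decomposition modulo $A\cap K$ gives
$$\mathbf n^{(j-1)}(x')=g\,\mathbf n^{(j-1)}(x),\qquad y_j(x')=\pm y_j(x).$$
The sign is $+$ because both values have positive real part. The functions (2) now show that $v_j$ and $z_j$ agree at $x$ and $x'$. So $g$ lies in the kernel of $N^{(j-1)}\to N_{\beta_j}$, which is contained in $N^{(j)}$.

It follows that $g\in N^{(0)}\cap N^{(l)}=\{1\}$. ∎

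*Proof of Theorem A(2) and A(3).* Part (2) follows from Theorem 3.1 and (F3). Hyperconvexity and $c$-finite compactness pass to closed submanifolds, so they follow from Theorem B and (F4). A bounded hyperconvex domain is Bergman complete [BP, Hb]. A bounded pseudoconvex domain has a complete Kähler–Einstein metric [MY]. ∎

## 4. Connectedness

The idea is to minimize, along a $G_0$-orbit, the argument of a function defining an incidence divisor. The first and second derivatives at the minimum force the orbit into the crown, up to the normalizer of $K$.

### 4.1. A lemma on roots

The root system $\Sigma$ is irreducible, but it need not be reduced.

**Lemma 4.1.** *Let $H,J\in\mathfrak a_0$ with $H\ne0$. Suppose that $\sin2\alpha(J)>0$ for all $\alpha$ in $\Sigma_1=\{\alpha\in\Sigma:\alpha(H)>0\}$. Then there is $J'\in\omega$ with $\alpha(J-J')\in\pi\mathbb Z$ for all $\alpha\in\Sigma$.*

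*Proof.* Let $\phi_\gamma\in[-\pi/2,\pi/2)$ be congruent to $\gamma(J)$ modulo $\pi$. For $\alpha\in\Sigma_1$ we have $0<\phi_\alpha<\pi/2$. Consequently, for a root $\gamma$,
$$\alpha,\ \alpha+\gamma\in\Sigma_1\quad\Longrightarrow\quad\phi_\gamma=\phi_{\alpha+\gamma}-\phi_\alpha\in(-\pi/2,\pi/2). \tag{3}$$
The span of $\Sigma_1$ is stable under every root reflection, so it is all of $\mathfrak a_0^*$. A root $\gamma$ with $\gamma(H)=0$ is thus non-orthogonal to some root of $\Sigma_1$, and so is a difference of two such roots. Hence $|\phi_\gamma|<\pi/2$ and $\phi_{-\gamma}=-\phi_\gamma$ for all roots $\gamma$.

Suppose that roots $\gamma_1,\gamma_2,\gamma_3$ have sum zero but $\sum\phi_{\gamma_i}\neq0$. Then $\sum\phi_{\gamma_i}=\pm\pi$. After changing all signs if necessary, each $\phi_{\gamma_i}$ is positive. This forces $\gamma_i(H)\ge0$, and hence $\gamma_i(H)=0$, for each $i$.

Among the roots of $\Sigma_1$ that are not orthogonal to all three $\gamma_i$, choose $\alpha$ with $\phi_\alpha$ maximal. For some $i$ we have $\langle\alpha,\gamma_i\rangle<0$. The string $\alpha,\alpha+\gamma_i,\dots,s_{\gamma_i}\alpha$ lies in $\Sigma_1$, and $\phi$ increases strictly along it by (3). Since $s_{\gamma_i}\alpha$ is not orthogonal to $\gamma_i$, this contradicts maximality.

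So $\phi$ is additive on $\Sigma$. Define $J'$ by $\alpha(J')=\phi_\alpha$ for simple $\alpha$. By induction on height, the same equality holds for all roots. ∎

### 4.2. Minimizing the argument

For $x=gx_0\in X$, put
$$\theta_x=\operatorname{Ad}(g)\,\theta\operatorname{Ad}(g)^{-1},\qquad \eta_x=\theta_x\tau\theta_x\tau=\theta_x\theta_{\tau x}.$$
The fixed algebra of $\theta_x$ is the isotropy algebra at $x$. Call $x$ *generic* if the $(-1)$-eigenspace of $\theta_x$ in $\mathfrak g^{\eta_x}$ is central in $\mathfrak g^{\eta_x}$. This condition is $G_0$-invariant.

Generic points are dense. To see this, consider the pairs $(x,x')$ that are $G$-conjugate to some $(x_0,ax_0)$, where $a\in A$ and $a^{2\alpha}\ne1$ for all $\alpha\in\Sigma$. They contain a dense Zariski open subset of $X\times X$, because $KAx_0$ is dense in $X$. That subset meets the maximal totally real submanifold $\{(x,\tau x)\}$ in a dense set. For the pair $(x_0,ax_0)$, the product of the two involutions is $\operatorname{Ad}(a^{-2})$. Its fixed algebra is $\mathfrak m\oplus\mathfrak a$, in which the $(-1)$-eigenspace $\mathfrak a$ of $\theta$ is central.

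**Proposition 4.2.** *Let $f$ be a nonconstant regular $B$-eigenfunction on $X$. Suppose that $x$ is generic and that $g\mapsto f(gx)$ has a continuous logarithm on $G_0$. Then $x\in G_0\exp(i\omega)N_G(K)x_0$.*

*Proof.* We may replace $x$ by any $G_0$-translate. Write $(\xi f)(x)=\frac d{dt}\big|_{0}f(\exp(-t\xi)x)$.

**Step 1: the first derivative.** The function $f$ is a highest weight vector in $\mathbb C[X]$. It is nonzero at $x_0$ because $Bx_0$ is open, so its weight vanishes on $\mathfrak b\cap\mathfrak m$. The weight is therefore $\langle H,\cdot\rangle$ for a nonzero dominant $H\in\mathfrak a_0$.

Let $\mathfrak g(c)$ be the $c$-eigenspace of $\operatorname{ad}H$, and put $\mathfrak u=\bigoplus_{c>0}\mathfrak g(c)\subset\mathfrak n$. Then $\xi f=\langle H,\xi\rangle f$ for $\xi\in\mathfrak g(0)\oplus\mathfrak u$. Where $f\ne0$, define $\mu(x)\in\mathfrak g$ by
$$(\xi f)(x)=\langle\mu(x),\xi\rangle f(x)\qquad(\xi\in\mathfrak g).$$
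Then $\mu(x)\in H+\mathfrak u$, and $\mu$ is $\exp(\mathfrak u)$-equivariant. Also $\theta_x\mu(x)=-\mu(x)$, since $\mu(x)$ is orthogonal to the isotropy algebra.

A continuous argument of $f(gx)$ is invariant under left multiplication of $g$ by $A_0N_0$. It therefore attains a minimum on $G_0$, and we may assume that it does so at $g=1$. Then $\mu(x)\in\mathfrak g_0$, so
$$\mu(x)\in H+\mathfrak u_0=\operatorname{Ad}(\exp\mathfrak u_0)H .$$
Translating $x$ by $\exp\mathfrak u_0$ preserves the minimum property. So we may assume $\mu(x)=H$. Then $\theta_xH=-H$, and $\theta_x$ exchanges $\mathfrak g(c)$ and $\mathfrak g(-c)$.

**Step 2: the second derivative.** Let $c>0$ and $\xi\in\mathfrak g_0(-c)$. Then $(\xi f)(x)=0$ and $(\theta_x\xi)f=0$. The vector field of $\xi+\theta_x\xi$ vanishes at $x$. Hence
$$(\xi\xi f)(x)=([\xi,\theta_x\xi]f)(x)=c\,\mathcal Q(\xi)f(x),\qquad \mathcal Q(\xi):=-\langle\xi,\theta_x\xi\rangle .$$
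Minimality gives $\operatorname{Im}\mathcal Q\ge0$ on $\mathfrak g_0(-c)$.

If $\xi$ lies in the kernel of this real quadratic form, then $\theta_x\xi\in\mathfrak g_0$, and so $\eta_x\xi=\xi$. But $\eta_xH=H$ and $\theta_xH=-H$, so genericity gives $[H,\xi]=0$. Thus $\xi=0$. We have shown that
$$\operatorname{Im}\mathcal Q\text{ is positive definite on each }\mathfrak g_0(-c),\quad c>0. \tag{4}$$

**Step 3: a normal form.** By (4), there is a basis $\xi_j$ of $\mathfrak g_0(-c)$ that diagonalizes both $\operatorname{Re}\mathcal Q$ and $\operatorname{Im}\mathcal Q$. Let $\xi_j'$ be the dual basis of $\mathfrak g_0(c)$. Then $\theta_x\xi_j=\zeta_j\xi_j'$ with $\zeta_j\ne0$, and
$$\eta_x\xi_j=(\bar\zeta_j/\zeta_j)\xi_j,\qquad\eta_x\xi'_j=(\zeta_j/\bar\zeta_j)\xi'_j .$$
The spaces $\mathfrak g(c)$ with $c\ne0$ generate a nonzero $\tau$-stable ideal, which must be $\mathfrak g$. Therefore $\eta_x$ is diagonalizable with eigenvalues of modulus one.

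It follows that the involutions $\theta_x$ and $\tau$ generate a relatively compact subgroup of $\operatorname{Aut}_{\mathbb R}(\mathfrak g)$. This subgroup normalizes the relatively compact group $\exp(i\mathbb R\operatorname{ad}H)$. By Cartan's fixed point theorem, both groups commute with the conjugation $\sigma'$ of some compact real form.

The restriction of $\sigma'$ to $\mathfrak g_0$ is a Cartan involution, and $\sigma'H=-H$. From now on we conjugate $x$ and $H$ simultaneously by elements of $G_0$, which preserves (4). We may thus assume that $\theta_x$ commutes with $\sigma$ and that $H\in\mathfrak s_0$.

Write $x=\exp(\xi)ux_0$ with $\xi\in i\mathfrak g_u$ and $u\in G_u$. Both $\theta_x$ and $\theta_{ux_0}$ commute with $\sigma$, so $e^{2\operatorname{ad}\xi}$ commutes with $\theta_{ux_0}$. So does its positive square root. Thus $\theta_x=\theta_{ux_0}$. Since $G_u=K_0\exp(i\mathfrak a_0)K_0$, after conjugating by $K_0$ we have
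$$\theta_x=\operatorname{Ad}(\exp2iJ)\,\theta,\qquad J\in\mathfrak a_0 .$$

The subalgebra $\{\xi\in\mathfrak g_0:\theta_x\xi=\theta\xi\}$ is $\sigma$-stable and contains $H$ and $\mathfrak a_0$. Conjugation by the connected group of its compact part fixes $\theta_x$ and can move $H$ into $\mathfrak a_0$. So we may also assume $H\in\mathfrak a_0$.

For real $\xi\in\mathfrak g_{-\alpha}$ we now have $\mathcal Q(\xi)=-e^{2i\alpha(J)}\langle\xi,\theta\xi\rangle$. So (4) gives $\sin2\alpha(J)>0$ whenever $\alpha(H)>0$. By Lemma 4.1, $\theta_x=\theta_{\exp(iJ')x_0}$ for some $J'\in\omega$. Hence $x\in\exp(iJ')N_G(K)x_0$. ∎

### 4.3. Existence of the logarithm

The ring $\mathbb C[G]$ is factorial and its units are constant. So every prime divisor of $G$ that is stable under $B$ on the left and $K$ on the right is the zero set of a $B\times K$-eigenfunction $f$. Call the divisor *good* if both of the following hold:

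* $f$ is right $K$-invariant;
* whenever $f$ has no zero on $G_0g$, the function $g_0\mapsto f(g_0g)$ has a continuous logarithm on $G_0$.

If $G_0$ is not Hermitian, then $K$ is semisimple and $\pi_1(G_0)$ is finite. Every such divisor is then good.

If $G_0$ is Hermitian, let $Z_\pm=G/KP_\pm$ be the two compact duals. Then $X$ is Zariski open in $Z_+\times Z_-$. Each $Z_\pm$ has a unique $B$-stable prime divisor, which is ample. Let $E_\pm\subset G$ be its preimage. These two divisors are distinct, because $KP_+$ and $KP_-$ generate $G$.

**Lemma 4.3.** *In the Hermitian case, every $B\times K$-stable prime divisor other than $E_\pm$ is good.*

*Proof.* We use the standard structure of Hermitian groups. The system $\Sigma$ has type $C_r$ or $BC_r$, and its longest roots have multiplicity one. Let $\alpha$ be the simple root proportional to a longest root $\gamma$. The root spaces of the multiples of $\alpha$ generate a subalgebra $\mathfrak{su}(m,1)$, with $m\ge1$. Let $S\subset G$ be the corresponding connected complex subgroup, and $S_\gamma\subset S$ the subgroup of type $A_1$ attached to $\gamma$.

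The group $S_\gamma$ is one of the factors in Harish-Chandra's polydisc construction. Its orbits through the base points of $Z_\pm$ are projective lines, so both $E_\pm$ meet $S$. Moreover, the circle $\Gamma=(S_\gamma\cap K_0)^0$ is not contained in $[K_0,K_0]$.

We claim that at most two $B\times K$-stable prime divisors meet $S$. The space $S/(S\cap K)^0$ consists of the non-incident point–hyperplane pairs in $\mathbb P^m$. The Borel subgroup $B\cap S$ of $S$ stabilizes exactly two prime divisors in it: the point lies in the fixed hyperplane, or the hyperplane contains the fixed point. Let $\Delta_1,\Delta_2\subset S$ be their preimages.

A $B\times K$-stable prime divisor misses the open double coset $BK$. If it meets $S$, it therefore contains some $\Delta_i$, and hence $B\Delta_iK$. So the claim follows once we know that $B\Delta_iK$ has codimension at most one.

Let $U$ be the unipotent radical of the parabolic subgroup attached to $\alpha$, and let $A'\subset A$ have Lie algebra $\ker\alpha$. For $x\in Sx_0$, the involution $\theta_x$ preserves $\operatorname{Lie}S$, acts as $-1$ on $\ker\alpha$, and sends $\operatorname{Lie}U$ to its opposite. The map $U\times A'\times Sx_0\to X$ is therefore an immersion. Its source and target have the same dimension, so it is locally biholomorphic. This proves the claim.

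Now let $f$ define a stable prime divisor other than $E_\pm$. By the claim, $f$ has no zero on the semisimple group $S$, so it is constant there. Thus $f$ is a highest weight vector of weight zero for $S$, and is left $S$-invariant.

The right $K$-character of $f$ is trivial on $\Gamma$. It is therefore trivial, since $K_0=\Gamma[K_0,K_0]$. Finally, $\Gamma$ generates a subgroup of finite index in $\pi_1(G_0)$, and $f$ is constant on $\Gamma g$. The required logarithm therefore exists. ∎

### 4.4. Proof of Theorem A(1)

Put $\delta=\deg C_0$. Write $C_x=gC_0$ for $x=gx_0$, and let
$$\mathcal W=\{x\in X:C_x\subset D\},\qquad E=\{g\in G:gC_0\cap Y\ne\emptyset\}.$$
The set $E$ is the zero set of the regular function $g\mapsto\ell_{g^{-1}}(R_{C_0})$. It is nonempty and does not contain $1$, so it is a $B\times K$-stable hypersurface. By Lemma 2.2(b), the open set $\mathcal W$ is also closed in $X\setminus G_0Ex_0$.

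Let $\mathcal U$ be a connected component of $\mathcal W$. For the first assertion, it suffices to find one $x\in\mathcal U$ with $C_x\in\Omega_W(D)$.

**Case 1: some component of $E$ is good.** Choose a generic $x\in\mathcal U$. By Proposition 4.2,
$$x=g\exp(iJ)\kappa x_0,\qquad g\in G_0,\quad J\in\omega,\quad\kappa\in N_G(K).$$
For $0\le s\le1$, (F2) gives
$$G_0\exp(isJ)\kappa\subset BK\kappa=B\kappa K.$$
This double coset is open, so it misses $E$. The path $g\exp(isJ)\kappa x_0$ therefore avoids $G_0Ex_0$ and stays in $\mathcal U$.

At $s=0$ we obtain $\kappa C_0\subset D$. Since $\kappa C_0$ is a closed $K$-orbit, it equals $C_0$. The cycle at this end of the path is thus $gC_0$, which lies in $\Omega_W(D)$.

**Case 2: $G_0$ is Hermitian and $E\subset E_+\cup E_-$.** Then
$$X\setminus G_0Ex_0=X\cap(V_+\times V_-)$$
for some $G_0$-invariant open sets $V_\pm\subset Z_\pm$. The union of the open $G_0$-orbits is dense in $Z_\pm$. So $\mathcal U$ meets $D_+\times D_-$ for some open orbits $D_\pm\subset V_\pm$. It then contains the set $\mathcal U'=X\cap(D_+\times D_-)$, which is connected because it is the complement of a proper analytic subset of $D_+\times D_-$.

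By Riemann's extension theorem, the Carathéodory pseudodistance of $\mathcal U'$ is the restriction of that of $D_+\times D_-$. By Theorem B, each point of $D_+\times D_-$ therefore has a neighbourhood whose intersection with $\mathcal U'$ is sent by $x\mapsto C_x$ into a compact subset of $\mathcal C_\delta(D)$. Since $\mathcal C_\delta(D)$ lies in the affine chart $\ell_1\ne0$, this map extends to a holomorphic $G_0$-equivariant map
$$D_+\times D_-\to\mathcal C_\delta(D).$$

The extension is constant on the product of the base cycles of $D_\pm$. Its value there is a $K_0$-invariant, hence $K$-invariant, cycle in $D$. Each component of this cycle contains a closed $K$-orbit, and so equals $C_0$. Since its degree is $\delta$, the cycle is $C_0$.

Thus $C_0$ is a limit of cycles $C_x$ with $x\in\mathcal U$. The orbit $G\cdot C_0$ is locally closed in the Chow variety, and $\Omega_W(D)$ is a neighbourhood of $C_0$ in it. So some such $C_x$ lies in $\Omega_W(D)$.

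By §4.3, the two cases are exhaustive. Hence $G\cdot C_0\cap\mathcal C_\delta(D)=\Omega_W(D)$. The assertion about limits follows from (F4), since $\mathcal C_\delta(D)$ is open in the Chow variety. ∎

## 5. Proof of Theorem C

We fibre $D$ over a compact real flag manifold, with complex fibres, and estimate the Levi form along the fibres. The fibration is analogous to the usual description of an unstable stratum in geometric invariant theory. When the weight $\nu$ below is zero, the construction reduces to that of Schmid and Wolf [SW]. In this section, roots are taken with respect to a Cartan subalgebra.

### 5.1. The fibration

Let $Q$ be the stabilizer of a point $z_0=[v_0]\in C_0$. The preimage of $C_0$ in the full flag manifold contains a closed $K$-orbit, and closed $K$-orbits consist of $\theta$-stable Borel subalgebras. So $\mathfrak q$ contains a $\theta$-stable Borel subalgebra $\mathfrak b'$.

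The Cartan subalgebra $\mathfrak h=\mathfrak b'\cap\sigma\mathfrak b'$ is stable under $\theta$ and $\tau$. Use $\mathfrak b'$ to define positive roots. Then $\theta$ preserves the positive roots, and $\tau\mathfrak g_\alpha=\mathfrak g_{-\theta\alpha}$.

Let $\lambda$ be the weight of $v_0$, and put $\nu=\lambda-\theta\lambda$. Let $P=LU$ be the parabolic subgroup whose roots satisfy $\langle\alpha,\nu\rangle\ge0$, with its Levi decomposition relative to $\mathfrak h$. Since $\theta\nu=-\nu$, both $L$ and $U$ are $\tau$-stable, $L$ is $\theta$-stable, and $\theta U$ is opposite to $U$. In particular $\mathfrak k+\mathfrak p=\mathfrak g$. Write $P_0=L_0U_0$ for the intersections with $G_0$. The weight $\nu$ defines a character $e^\nu$ of $P$.

The roots of $\mathfrak q$ satisfy $\langle\alpha,\lambda\rangle\ge0$, and those of $\tau\mathfrak q$ satisfy $\langle\alpha,\theta\lambda\rangle\le0$. The connected group $Q\cap\tau Q$ is therefore contained in $P$. So $G_0\cap Q\subset P_0$. Since $G_0=K_0P_0$, we obtain
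$$D=K_0\times_{K_0\cap P}F,\qquad F=P_0z_0 . \tag{5}$$

Every root space lies in $\mathfrak q$ or in $\tau\mathfrak q$. For $\mathfrak r=\mathfrak p,\mathfrak l,\mathfrak u$, it follows that $\mathfrak r=\mathfrak r_0+(\mathfrak r\cap\mathfrak q)$. This has three consequences:

* $F$ is open in $Pz_0$, and so is a complex submanifold of $D$.
* $L_0z_0$ is open in the flag manifold $Z_L=Lz_0$.
* $U_0z_0=Uz_0$. Indeed, a connected nilpotent Lie group is the product of any two connected subgroups whose Lie algebras span its Lie algebra.

### 5.2. The function

Let $(\cdot|\cdot)$ be the $G_u$-invariant Hermitian product on $V$ with $\|v_0\|=1$. Let $V_L$ and $V'$ be the linear spans of $Lv_0$ and $Pv_0$. Then $V'=V_L\oplus\mathfrak uV'$. The projection $\pi:V'\to V_L$ is $L$-equivariant and $U$-invariant.

The $L$-module $V_L$ is irreducible with highest weight $\lambda$. Its conjugate space, with $L$ acting through $\tau$, has lowest weight $-\theta\lambda$. The dual of that module has highest weight $\theta\lambda=\lambda-\nu$. Hence there is a nondegenerate sesquilinear form $b$ on $V_L$ with
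$$b(lv,\tau(l)v')=e^\nu(l)\,b(v,v')\qquad(l\in L).$$
The functional $b(\cdot,v_0)$ vanishes on all weight spaces except that of $\lambda$. We normalize it to equal $(\cdot|v_0)$. Then
$$b(lv_0,lv_0)=e^\nu(\tau l)\,\bigl(\tau(l)^{-1}l\,v_0\,\big|\,v_0\bigr). \tag{6}$$

For $v\in V'\setminus\{0\}$, put
$$\rho(v)=|b(\pi v,\pi v)|,\qquad\psi([v])=\rho(v)/\|v\|^2 .$$
We have $\rho(v_0)=1$ and $\rho(pv)=|e^\nu(p)|\rho(v)$ for $p\in P_0$. Thus $\psi$ is continuous on $\mathbb P(V')$, invariant under $K_0\cap P$, and positive and real-analytic on $F$. By (5), the formula
$$\varphi(kz)=-\log\psi(z)\qquad(k\in K_0,\ z\in F)$$
defines a $K_0$-invariant real-analytic function on $D$.

### 5.3. The function is an exhaustion

It suffices to show that every $z=[v]\in\overline F$ with $\psi(z)>0$ lies in $F$. The point $z'=[\pi v]$ lies in $\overline{L_0z_0}\subset Z_L$. Write $z'=lz_0$ with $l\in L$.

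By (6), the point $\tau(l)^{-1}lz_0$ lies in the big cell of $Z_L$, which is the open orbit of $\sigma Q\cap L$. The weights $\lambda$ and $\theta\lambda$ pair equally with the roots of $L$, so $\sigma Q\cap L=\tau Q\cap L$. Translating by $\tau(l)$ gives $\mathfrak l_{z'}+\tau\mathfrak l_{z'}=\mathfrak l$, where $\mathfrak l_{z'}$ is the isotropy algebra. Hence $L_0z'$ is open in $Z_L$. Since $z'\in\overline{L_0z_0}$, it follows that $z'\in L_0z_0$.

Let $H_\nu\in\mathfrak h$ be dual to $\nu$. It acts by a scalar on $V_L$ and with larger eigenvalues on $\mathfrak uV'$. Therefore
$$z'=\lim_{t\to+\infty}\exp(-tH_\nu)z.$$
By the Bruhat decomposition, $z=uz''$ with $u\in U$ and $z''$ fixed by $\exp(\mathbb RH_\nu)$. The same limit then equals $z''$. Thus
$$z\in UL_0z_0=L_0Uz_0=L_0U_0z_0=F.$$

### 5.4. The Levi form

Let $\mathfrak n^-$ be the sum of the root spaces of $\mathfrak l$ with $\langle\alpha,\lambda\rangle<0$. It is $\theta$-stable, and $\zeta\mapsto e^\zeta z_0$, for $\zeta\in\mathfrak n^-$, is a chart of $Z_L$. Put $q_L=\dim(\mathfrak n^-\cap\mathfrak k)$.

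The adjoint of $-\tau\zeta$ on $V$ is $\theta\zeta$. So (6) gives
$$b(e^\zeta v_0,e^\zeta v_0)=(e^\zeta v_0\,|\,e^{\theta\zeta}v_0)=1+(\zeta v_0\,|\,(\theta\zeta)v_0)+O(|\zeta|^3).$$
Evaluate $-\log\rho$ on a nowhere zero local holomorphic section of the tautological line bundle. Its Levi form does not depend on the section. By the expansion, this Levi form at $z_0\in Z_L$ is nonnegative on $\{\zeta:\theta\zeta=-\zeta\}$, a subspace of codimension $q_L$.

On $F$, the Levi form of $-\log\rho$ is the pullback of this form under the holomorphic submersion $[v]\mapsto[\pi v]$. It is also $P_0$-invariant. At every point of $F$, it is therefore nonnegative on a subspace of dimension $\dim F-q_L$. Adding the Fubini–Study form, which is the Levi form of $\log\|v\|^2$, shows that the Levi form of $\varphi$ is positive definite on that subspace.

Finally, $\mathfrak k+\mathfrak p=\mathfrak g$ gives $T_{z_0}F+T_{z_0}C_0=T_{z_0}Z$. The intersection of these two spaces contains $(\mathfrak n^-\cap\mathfrak k)z_0$. Hence $q_L\le\dim F+q-n$, that is,
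$$\dim F-q_L\ge n-q .$$
By $K_0$-invariance, the Levi form of $\varphi$ has at least $n-q$ positive eigenvalues at every point of $D$. The vanishing of coherent cohomology in degrees greater than $q$ is then the theorem of Andreotti and Grauert [AnG]. ∎
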